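\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sh}{\shuffle}
\newcommand{\h}{\mathfrak H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}

\title{A short proof of the double shuffle relations\\ for multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bachmann and Tasaka expressed the Fourier expansion of multiple Eisenstein series through the Goncharov coproduct and deduced the restricted finite double shuffle relations.
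We give a short, self-contained proof of both results.
The first comes from one application of Liouville's theorem to a non-commutative generating series.
The second follows because the regularized series are the coefficients of a product of exponentials.
\end{abstract}
{\bf Subjclass[2020]:} 11M32, 11F11.

\section{Introduction}

This paper gives a short proof of the double shuffle relations for the multiple Eisenstein series
\begin{equation}\label{eq:G}
G_{n_1,\ldots,n_r}(\tau)=\lim_{L\to\infty}\lim_{M\to\infty}\sum_{0\prec\lambda_1\prec\cdots\prec\lambda_r}\frac1{\lambda_1^{n_1}\cdots\lambda_r^{n_r}}\qquad(n_1,\ldots,n_r\ge2).
\end{equation}
Here ${\rm Im}(\tau)>0$, and the $\lambda_j$ run over the lattice points $l\tau+m$ with $|l|\le L$ and $|m|\le M$, ordered first by $l$ and then by $m$.
These series go back to Gangl, Kaneko and Zagier \cite{GKZ}, who found their Fourier expansion for $r=2$. The general case is due to Bachmann \cite{Ba1}.
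The expansion involves the multiple zeta values
\[\zeta(n_1,\ldots,n_r)=\sum_{0<m_1<\cdots<m_r}\frac1{m_1^{n_1}\cdots m_r^{n_r}}\qquad(n_j\ge1,\ n_r\ge2)\]
and, with $\kappa=-2\pi\sqrt{-1}$ and $q=e^{2\pi\sqrt{-1}\tau}$, the $q$-series
\begin{equation}\label{eq:g}
g_{n_1,\ldots,n_r}(q)=\sum_{\substack{0<l_1<\cdots<l_r\\ c_1,\ldots,c_r>0}}\ \prod_{j=1}^r\frac{\kappa^{n_j}c_j^{n_j-1}}{(n_j-1)!}\,q^{c_jl_j}\qquad(n_j\ge1).
\end{equation}

We encode indices by words.
Let $\h=\Q\langle e_0,e_1\rangle$ and $y_n=e_1e_0^{n-1}$, and consider the subalgebras $\h^1=\Q\langle y_1,y_2,\ldots\rangle$ and $\h^2=\Q\langle y_2,y_3,\ldots\rangle$.
For $w=y_{n_1}\cdots y_{n_r}$ we write $G_w=G_{n_1,\ldots,n_r}$, and similarly for other families. This notation is extended linearly in $w$, and the empty word is given the value $1$.
The shuffle product $\sh$ on $\h$ and the harmonic product $*$ on $\h^1$ are the bilinear products with unit $1$ such that
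\begin{align*}
e_av\sh e_bw&=e_a(v\sh e_bw)+e_b(e_av\sh w),\\
y_mv*y_nw&=y_m(v*y_nw)+y_n(y_mv*w)+y_{m+n}(v*w).
\end{align*}
Multiple zeta values respect both products. For instance,
\[\zeta(2)^2=2\zeta(2,2)+\zeta(4)=2\zeta(2,2)+4\zeta(1,3).\]
The first equality also holds for $G$, but the second would involve $G_{1,3}$, which \eqref{eq:G} does not define.

Bachmann and Tasaka \cite{BT} overcame this in two steps.
They used an algebra $\I^1$ of formal iterated integrals, which has a basis $I(w)$ indexed by the words $w\in\h^1$ and carries the Goncharov coproduct $\Delta$ (see Section 3.1).
Let $\mathfrak z^{\sh}$ and $\mathfrak g$ be the linear maps sending $I(w)$ to the shuffle regularized multiple zeta value $\zeta^{\sh}(w)$ and to $g_w(q)$, respectively.
Their first main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BT}}]\label{thm:1}
For every $w\in\h^2$, we have
\[(\mathfrak z^{\sh}\otimes\mathfrak g)\circ\Delta(I(w))=G_w(\tau).\]
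\end{theorem}

They then replaced $\mathfrak g$ by a map $\mathfrak g^{\sh}:I(w)\mapsto g^{\sh}_w(q)$ (see Definition \ref{def:gsh}) and set
\[G^{\sh}_w(q)=(\mathfrak z^{\sh}\otimes\mathfrak g^{\sh})\circ\Delta(I(w))\qquad(w\in\h^1).\]
Their second main result is part (iii) of the next theorem.

\begin{theorem}[{\cite[Theorems 1.2, 4.10 and 4.12]{BT}}]\label{thm:2}
The series $G^{\sh}_w$ have the following properties.
\begin{enumerate}
\item[\rm(i)] For $v,w\in\h^1$, we have $G^{\sh}_vG^{\sh}_w=G^{\sh}_{v\sh w}$.
\item[\rm(ii)] For $w\in\h^2$, we have $G^{\sh}_w(q)=G_w(\tau)$.
\item[\rm(iii)] For $v,w\in\h^2$, the restricted finite double shuffle relation $G^{\sh}_{v\sh w}=G^{\sh}_{v*w}$ holds.
\end{enumerate}
\end{theorem}

In \cite{BT}, each side of Theorem \ref{thm:1} is cut into $2^r$ pieces, and every piece is evaluated as a multiple binomial sum.
This takes partial fractions on one side and a classification of the terms of $\Delta$ on the other.
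The two answers are matched by means of a family of relations among multiple zeta values quoted from Bouillot \cite{Bo}.
Theorem \ref{thm:2} needs in addition Hoffman's exponential isomorphism \cite{Ho}, a translation of the shuffle product into commuting variables, and the multiplicativity of $\Delta$.
To our knowledge this has remained the only proof. Kanno \cite{Ka} follows it in level $N$, and the recent papers \cite{BK,HST} quote its results.

Our proof needs none of these steps.
Let $\Phi$ be the generating series of regularized multiple zeta values, and let $\sigma$ be the substitution $e_0\mapsto\Phi^{-1}e_0\Phi$, $e_1\mapsto e_1$.
We show that $\sigma$ carries the sum over a row of the lattice to the ordered product over that row (Proposition \ref{prop:row}).
The proof is short because the condition $n_j\ge2$ allows us to put $e_1^2=0$.
Multiplying the rows gives Theorem \ref{thm:1}.
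We then find that $G^{\sh}_w$ is the coefficient of $w$ in
\begin{equation}\label{eq:closed}
\cdots K_3K_2K_1\Phi,\qquad K_d=e^{-d\kappa e_0}\,\Phi\,\exp\Big(\frac{\kappa q^d}{1-q^d}\,e_1\Big)\,\Phi^{-1}e^{d\kappa e_0},
\end{equation}
and the shuffle product formula can be read off from this.
Besides Liouville's theorem and the Lipschitz formula, we use only the standard facts recalled in Section 2.1.

Several ingredients have precedents.
The decomposition of the lattice into rows comes from \cite{GKZ,Ba1}, and it is organized as a product in \cite{BB,Ba2}.
As a statement, Proposition \ref{prop:row} is a form of the reduction of multitangent functions to monotangents, which Bouillot \cite[Theorem 3]{Bo} proved by partial fractions, following an idea of \'Ecalle. See \cite{Li} for the regularized case, where decay at infinity and Laurent expansions are also used.
Hirose \cite[Section 2.1]{Hi} rewrote Bouillot's formula in terms of iterated integrals.
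Kawamura and Maesaka \cite{KM} restated it in terms of $\Phi$, and they too describe Hurwitz-type sums by the shift $e_0\mapsto e_0-z$.
Proposition \ref{prop:dual} is the well-known duality between the Goncharov coproduct and the Ihara action (see \cite{DG,Br}), and Lemma \ref{lem:gg} is the change of variables behind \cite[Lemma 4.1]{BT}.
All three statements are proved below.
Our contributions are the direct proof of Proposition \ref{prop:row} modulo $e_1^2$, its use to avoid computing either side of Theorem \ref{thm:1}, and the product \eqref{eq:closed}.

The paper is arranged as follows.
Section 2 derives the Fourier expansion as an identity of generating series.
Section 3 identifies it with the coproduct and proves Theorem \ref{thm:1}.
Section 4 establishes \eqref{eq:closed} and proves Theorem \ref{thm:2}.

\section{Generating series and the Fourier expansion}

\subsection{Non-commutative power series}

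In this subsection, we fix notation and define $\Phi$ and $\sigma$.
Every $q$-series below converges absolutely for $|q|<1$, so we may fix $\tau$ and treat these series as complex numbers.

Let $\A=\C\langle\!\langle e_0,e_1\rangle\!\rangle$ and $\A^1=\C\oplus e_1\A=\C\langle\!\langle y_1,y_2,\ldots\rangle\!\rangle$, so that $\A=\A^1\oplus e_0\A$.
We write $(F|w)$ for the coefficient of a word $w$ in $F\in\A$, extended linearly in $w$.
Thus $(F|w)=0$ whenever $F\in e_0\A$ and $w\in\h^1$.
Limits are taken coefficientwise, and in a product $\prod$ the index increases from left to right.
For $F,F'\in\A^1$ we write
\[F\equiv F'\quad\text{if}\quad(F|w)=(F'|w)\ \text{ for all }w\in\h^2.\]
This is congruence modulo the closed two-sided ideal of $\A^1$ generated by $y_1$, so it is compatible with products and limits.

A series $F$ is \emph{group-like} if $(F|1)=1$ and $(F|v\sh w)=(F|v)(F|w)$ for all $v,w\in\h$.
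We recall three standard facts (see \cite[Chapters 1, 3 and 6]{Re}). The first two hold with coefficients in any commutative $\Q$-algebra.
\begin{enumerate}
\item[(S1)] The group-like series form a group under multiplication, and it contains $e^{te_0}$ and $e^{te_1}$ for every scalar $t$.
\item[(S2)] The inverse of a group-like series $F$ is $S(F)$, where $S$ is the anti-automorphism with $S(e_0)=-e_0$ and $S(e_1)=-e_1$.
\item[(S3)] The algebra $(\h,\sh)$ is the polynomial ring in $e_0$ over $(\h^1,\sh)$.
\end{enumerate}
Clearly a limit of group-like series is group-like.

The regularized multiple zeta values are given by the unique homomorphism $\zeta^{\sh}:(\h^1,\sh)\to\R$ with $\zeta^{\sh}(y_1)=0$ and $\zeta^{\sh}(y_{n_1}\cdots y_{n_r})=\zeta(n_1,\ldots,n_r)$ for $n_r\ge2$ (see \cite[Proposition 1]{IKZ}).
By (S3), it extends uniquely to a homomorphism on $(\h,\sh)$ that kills $e_0$.

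\begin{definition}
Let $\Phi\in\A$ be the group-like series with $(\Phi|e_0)=0$ and $(\Phi|w)=\zeta^{\sh}(w)$ for $w\in\h^1$, and let $\mathbf Z$ be its component in $\A^1$.
Let $\sigma$ be the continuous algebra endomorphism of $\A$ given by
\[\sigma(e_0)=\Phi^{-1}e_0\Phi,\qquad\sigma(e_1)=e_1.\]
\end{definition}

Up to conventions, $\Phi$ is the Drinfeld associator.
The map $\sigma$ preserves $\A^1$ and fixes $y_1$. Hence
\begin{equation}\label{eq:respect}
F\equiv F'\quad\Longrightarrow\quad\sigma(F)\equiv\sigma(F').
\end{equation}

\subsection{The product over one row}

In this subsection, we prove the identity on which both theorems rest. Put
\[Y(z)=\sum_{n\ge2}\frac{y_n}{z^n},\qquad P_\pm(z)=\prod_{\pm m>0}\big(1+Y(z+m)\big).\]
Since all exponents are at least $2$, the coefficients of $P_\pm(z)$ converge absolutely and locally uniformly for $|z|<1$. By the definition of multiple zeta values, $P_+(0)\equiv\mathbf Z$.

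A word $w\in\h^1$ lies in $\h^2$ exactly when $we_1$ has no two adjacent letters $e_1$. Therefore
\begin{equation}\label{eq:square}
F\equiv F'\quad\Longleftrightarrow\quad Fe_1=F'e_1\ \text{ modulo }e_1^2.
\end{equation}
Accordingly, we expand functions at $z=0$ and compute in the quotient of $\C((z))\langle\!\langle e_0,e_1\rangle\!\rangle$ obtained by discarding all words that contain $e_1^2$.
Let $\B$ be the subalgebra of this quotient formed by the series with coefficients in $\C[[z]]$.

Set $u=z-e_0$.
For $m\in\Z$ we have $(u+m)^{-1}=\sum_{n\ge1}e_0^{n-1}(z+m)^{-n}$, so the rule $e_1^2=0$ gives
\begin{equation}\label{eq:Y}
Y(z+m)\,e_1=e_1(u+m)^{-1}e_1.
\end{equation}
The right-hand side begins with $e_1$ again, so we can iterate and obtain
\begin{equation}\label{eq:P}
P_\pm(z)\,e_1=\sum_{r\ge0}\ \sum_{\substack{m_1<\cdots<m_r\\ \pm m_j>0}}e_1(u+m_1)^{-1}e_1\cdots(u+m_r)^{-1}e_1.
\end{equation}

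\begin{lemma}\label{lem:shift}
We have $P_+(z)e_1\in\Phi e_1+u\B$ and $P_-(z)e_1\in e_1\Phi^{-1}+\B u$.
\end{lemma}

\begin{proof}
Let $\partial$ be the $\C[[z]]$-linear derivation of $\B$ with $\partial e_0=1$ and $\partial e_1=0$. On coefficients it is given by $(\partial F|w)=(F|e_0\sh w)$.
Then $T=\exp(-z\partial)$ is an automorphism of $\B$ with $T(e_0)=-u$ and $T(e_1)=e_1$.
As $\Phi$ is group-like, we have $\partial\Phi=(\Phi|e_0)\Phi=0$, and so $T(\Phi)=\Phi$.
The derivation $\partial+d/dz$ kills $u$ and $e_1$, hence every term of \eqref{eq:P}, and hence their locally uniformly convergent sum.
Taylor's formula therefore gives $T(P_+(0)e_1)=P_+(z)e_1$.
The first assertion now follows by applying $T$ to
\[P_+(0)e_1=\mathbf Ze_1\in\Phi e_1+e_0\B.\]

Extend $S$ to $\B$ by $S(z)=-z$, so that $S(u)=-u$.
Then $S(P_+(z)e_1)=-P_-(z)e_1$ by \eqref{eq:P}, and $S(\Phi e_1)=-e_1\Phi^{-1}$ by (S2).
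Thus $S$ turns the first assertion into the second.
\end{proof}

\begin{proposition}\label{prop:row}
For $z\in\C\setminus\Z$, we have
\[\prod_{m\in\Z}\big(1+Y(z+m)\big)\equiv\sigma\Big(1+\sum_{m\in\Z}Y(z+m)\Big).\]
\end{proposition}

\begin{proof}
On either side, the coefficient of a non-empty word is a finite linear combination of sums $\sum_{m_1<\cdots<m_r}\prod_j(z+m_j)^{-n_j}$ with $r\ge1$ and $n_j\ge2$.
Such a sum is dominated by $\prod_j\sum_m|z+m|^{-n_j}$.
It is therefore holomorphic on $\C\setminus\Z$, has period $1$, and tends to $0$ uniformly as $|{\rm Im}(z)|\to\infty$.
By Liouville's theorem, it suffices to show that, for each word in $\h^2$, the two coefficients have the same principal part at $z=0$.

Up to terms holomorphic at $0$, the two sides are $P_-(z)Y(z)P_+(z)$ and $\sigma(Y(z))$.
Following \eqref{eq:square}, we multiply on the right by $e_1$ and put $e_1^2=0$.
Since $P_+(z)e_1$ begins with $e_1$ and $\sigma$ fixes $e_1$, the case $m=0$ of \eqref{eq:Y} gives
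\begin{align*}
P_-(z)Y(z)P_+(z)\,e_1&=\big(P_-(z)e_1\big)\,u^{-1}\,\big(P_+(z)e_1\big),\\
\sigma(Y(z))\,e_1&=\big(e_1\Phi^{-1}\big)\,u^{-1}\,\big(\Phi e_1\big).
\end{align*}
By Lemma \ref{lem:shift}, the right-hand sides differ by an element of $\B$, so their principal parts agree.
\end{proof}

\begin{remark}
Bouillot's relations, quoted in \cite[Lemma 2.4]{BT}, say that the product over a row has no residue at $z=0$.
Above, this needs no separate argument, because the residue of $e_1\Phi^{-1}u^{-1}\Phi e_1$ is $e_1\Phi^{-1}\Phi e_1=e_1^2=0$.
\end{remark}

\subsection{Multiplying the rows}

In this subsection, we obtain the Fourier expansion of $G_w$.
Put $\mathbf g=\sum_wg_w(q)\,w$, where $w$ runs over the words in $\h^1$.

\begin{proposition}\label{prop:fourier}
For $w\in\h^2$, the limit \eqref{eq:G} exists and
\[G_w(\tau)=\big(\mathbf Z\,\sigma(\mathbf g)\,\big|\,w\big).\]
\end{proposition}

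\begin{proof}
The finite sum in \eqref{eq:G} is the coefficient of $y_{n_1}\cdots y_{n_r}$ in
\[\prod_{m=1}^M\big(1+Y(m)\big)\cdot\prod_{l=1}^L\prod_{m=-M}^M\big(1+Y(l\tau+m)\big).\]
By Proposition \ref{prop:row}, the limit of this series as $M\to\infty$ is congruent to
\[\mathbf Z\cdot\sigma\Big(\prod_{l=1}^L\Big(1+\sum_{m\in\Z}Y(l\tau+m)\Big)\Big).\]
The Lipschitz formula states that
\[\sum_{m\in\Z}\frac1{(l\tau+m)^n}=\frac{\kappa^n}{(n-1)!}\sum_{c>0}c^{n-1}q^{cl}\qquad(n\ge2,\ l\ge1).\]
So, by \eqref{eq:g}, the product inside $\sigma$ converges as $L\to\infty$ to a series congruent to $\mathbf g$. We conclude by \eqref{eq:respect}.
\end{proof}

\begin{example}
Omitting the words of length at least $4$ and those with more than one $e_1$, we have $\Phi=1+\zeta(2)[e_1,e_0]+\zeta(3)[[e_1,e_0],e_0]+\cdots$.
Hence the coefficient of $y_2y_3$ is $3\zeta(3)$ in $\sigma(y_2)$ and $\zeta(2)$ in $\sigma(y_3)$. This gives
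\[G_{2,3}=\zeta(2,3)+\zeta(2)g_3+\big(3\zeta(3)g_2+\zeta(2)g_3+g_{2,3}\big).\]
\end{example}

\section{Comparison with the Goncharov coproduct}

\subsection{Formal iterated integrals}

In this subsection, we recall the definitions of $\I^1$ and $\Delta$ from \cite[Section 2]{Go} and \cite[Section 3]{BT}.

Goncharov's algebra $\I$ is the commutative $\Q$-algebra generated by symbols $\mathbb I(a;w;b)$, where $a,b\in\{0,1\}$ and $w$ is a word in $e_0,e_1$.
Its relations are the unit and shuffle formulas, the composition of paths, and the vanishing on loops.
In terms of the series $\mathbb I_{ab}=\sum_w\mathbb I(a;w;b)\,w$, they read
\begin{equation}\label{eq:rel}
\mathbb I_{ab}\text{ is group-like},\qquad\mathbb I_{ab}\,\mathbb I_{bc}=\mathbb I_{ac},\qquad\mathbb I_{aa}=1.
\end{equation}
By (S1), a solution of \eqref{eq:rel} over any commutative $\Q$-algebra amounts to one arbitrary group-like series $\mathbb I_{01}$, with $\mathbb I_{10}$ as its inverse.
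Hence $w\mapsto\mathbb I(0;w;1)$ is an isomorphism $(\h,\sh)\to\I$.

Let $\I^1=\I/\mathbb I(0;e_0;1)\I$. Denote the image of $\mathbb I(a;w;b)$ in $\I^1$ by $I(a;w;b)$, and put $I(w)=I(0;w;1)$.
By (S3), the map $w\mapsto I(w)$ is an isomorphism $(\h^1,\sh)\to\I^1$.
In particular $\mathfrak z^{\sh}$ is an algebra homomorphism. Since $I(e_0)=0$, we have $\mathfrak z^{\sh}(I(w))=(\Phi|w)$ for all $w\in\h$.

For a word $w$, the Goncharov coproduct is
\begin{equation}\label{eq:Delta}
\Delta(I(w))=\sum_{w=v_0e_{b_1}v_1\cdots e_{b_k}v_k}\ \prod_{p=0}^kI(b_p;v_p;b_{p+1})\otimes I(e_{b_1}\cdots e_{b_k}).
\end{equation}
The sum is over all ways of marking $k\ge0$ letters of $w$, the $v_p$ are the possibly empty words around them, and $b_0=0$, $b_{k+1}=1$.
This formula is all that we use about $\Delta$.

\subsection{Proof of Theorem \ref{thm:1}}

In this subsection, we check that \eqref{eq:Delta} is the substitution $\sigma$ written in coefficients.

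\begin{proposition}\label{prop:dual}
Let $f:\I^1\to\C$ be $\Q$-linear, and let $F\in\A$ be any series with $(F|v)=f(I(v))$ for all $v\in\h^1$.
Then, for $w\in\h^1$, we have
\[(\mathfrak z^{\sh}\otimes f)\circ\Delta(I(w))=\big(\Phi\,\sigma(F)\,\big|\,w\big)=\big(\mathbf Z\,\sigma(F)\,\big|\,w\big).\]
\end{proposition}

\begin{proof}
The second equality holds because $\Phi-\mathbf Z\in e_0\A$.
For $X\in\A$ we have $\Phi\,\sigma(e_0X)=e_0\Phi\,\sigma(X)\in e_0\A$, so the middle term does not depend on the choice of $F$.
We choose $F=\sum_vf(I(v))\,v$, summed over all words in $\h$.

Put $\Phi_{ab}=\sum_v\mathfrak z^{\sh}(I(a;v;b))\,v$.
Then $\Phi_{01}=\Phi$, and \eqref{eq:rel} gives $\Phi_{a1}\Phi_{1b}=\Phi_{ab}$ and $\sigma(e_b)=\Phi_{1b}\,e_b\,\Phi_{b1}$. Hence
\[\Phi\,\sigma(e_{b_1}\cdots e_{b_k})=\Phi_{0b_1}\,e_{b_1}\,\Phi_{b_1b_2}\cdots e_{b_k}\,\Phi_{b_k1}.\]
Multiply by $f(I(e_{b_1}\cdots e_{b_k}))$, sum over all words $e_{b_1}\cdots e_{b_k}$, and take the coefficient of $w$.
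The left-hand side gives $(\Phi\,\sigma(F)|w)$, and the right-hand side gives the image of \eqref{eq:Delta} under $\mathfrak z^{\sh}\otimes f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:dual} with $f=\mathfrak g$ and $F=\mathbf g$, the left-hand side equals $(\mathbf Z\,\sigma(\mathbf g)|w)$. By Proposition \ref{prop:fourier}, this is $G_w(\tau)$.
\end{proof}

\section{The regularized multiple Eisenstein series}

\subsection{A product of exponentials}

In this subsection, we recall the $q$-series $g^{\sh}_w$ and factor their generating series.
Put $Q_d=q^d/(1-q^d)$. For a tuple $\mathbf d=(d_1,\ldots,d_r)$, let $\mathbf d!$ be the product of the factorials of the multiplicities of its distinct entries.

\begin{definition}\label{def:gsh}
Let
\[h(x_1,\ldots,x_r)=\sum_{0<d_1\le\cdots\le d_r}\frac1{\mathbf d!}\prod_{j=1}^rQ_{d_j}e^{d_jx_j}.\]
For $n_1,\ldots,n_r\ge1$, the series $g^{\sh}_{n_1,\ldots,n_r}(q)$ is $\kappa^{n_1+\cdots+n_r}$ times the coefficient of $x_1^{n_1-1}\cdots x_r^{n_r-1}$ in $h(x_r-x_{r-1},\ldots,x_2-x_1,x_1)$.
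\end{definition}

This is the definition in \cite[(4.1), (4.4) and Definition 4.5]{BT}, where the terms of $h$ are grouped by the multiplicities of $\mathbf d$.\footnote{Read literally, \cite[Definition 4.5]{BT} gives the power $\kappa^{n_1+\cdots+n_r-r}$. We take the intended normalization, which gives $g^{\sh}_n=g_n$ and is the one used in \cite[Example 4.9 and Theorem 4.10]{BT}.}
Numbering the $d_j$ in the opposite order and putting $d_{r+1}=0$, it reads
\begin{equation}\label{eq:gsh}
g^{\sh}_{n_1,\ldots,n_r}(q)=\sum_{d_1\ge\cdots\ge d_r>0}\frac1{\mathbf d!}\prod_{j=1}^r\frac{\kappa^{n_j}(d_j-d_{j+1})^{n_j-1}}{(n_j-1)!}\,Q_{d_j},
\end{equation}
with $0^0=1$.

\begin{lemma}\label{lem:gg}
For $w\in\h^2$, we have $g^{\sh}_w=g_w$.
\end{lemma}

\begin{proof}
If all $n_j\ge2$, then only the terms of \eqref{eq:gsh} in which every $c_j=d_j-d_{j+1}$ is positive contribute. For these terms $\mathbf d!=1$, and the substitution $l_j=k_1+\cdots+k_j$ gives
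\[\prod_{j=1}^rQ_{d_j}=\sum_{k_1,\ldots,k_r>0}q^{k_1d_1+\cdots+k_rd_r}=\sum_{0<l_1<\cdots<l_r}q^{c_1l_1+\cdots+c_rl_r}.\]
Thus \eqref{eq:gsh} becomes \eqref{eq:g}.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $E_d=e^{-d\kappa e_0}\,e^{\kappa Q_de_1}\,e^{d\kappa e_0}$.
Then the product $E=\cdots E_3E_2E_1$ converges, and $(E|w)=g^{\sh}_w$ for all $w\in\h^1$.
\end{lemma}

\begin{proof}
Expanding the middle exponential of each $E_d$ gives
\[E=1+\sum_{r\ge1}\ \sum_{d_1\ge\cdots\ge d_r>0}\frac1{\mathbf d!}\,e^{-d_1\kappa e_0}\prod_{j=1}^r\Big(\kappa Q_{d_j}\,e_1\,e^{(d_j-d_{j+1})\kappa e_0}\Big).\]
Each coefficient converges absolutely, because $Q_d$ decays exponentially.
Modulo $e_0\A$ we may replace $e^{-d_1\kappa e_0}$ by $1$, and then the coefficient of $y_{n_1}\cdots y_{n_r}$ is \eqref{eq:gsh}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

It remains to apply Proposition \ref{prop:dual} to $f=\mathfrak g^{\sh}$, with two choices of $F$.

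\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) By Lemma \ref{lem:prod} we may take $F=E$.
The series $\Phi\,\sigma(E_d)\,\Phi^{-1}$ is the series $K_d$ of \eqref{eq:closed}, so
\[G^{\sh}_w=\big(\Phi\,\sigma(E)\,\big|\,w\big)=\big(\cdots K_3K_2K_1\Phi\,\big|\,w\big)\qquad(w\in\h^1).\]
By (S1) every $K_d$ is group-like, and hence so is $\cdots K_3K_2K_1\Phi$. This proves (i).

(ii) Take $F=\sum_vg^{\sh}_v\,v$, summed over the words in $\h^1$.
Lemma \ref{lem:gg} says that $F\equiv\mathbf g$, so $\mathbf Z\,\sigma(F)\equiv\mathbf Z\,\sigma(\mathbf g)$ by \eqref{eq:respect}.
For $w\in\h^2$, the coefficient of $w$ is $G^{\sh}_w$ on the left, and it is $G_w$ on the right by Proposition \ref{prop:fourier}.

(iii) For fixed $L$ and $M$, the sum in \eqref{eq:G} runs over the increasing chains in a finite totally ordered set.
Sorting pairs of chains by the way they interlace shows that these sums respect the harmonic product.
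Since $\h^2$ is closed under $*$, we may pass to the limit and get $G_vG_w=G_{v*w}$ for $v,w\in\h^2$.
Together with (i) and (ii), this gives
\[G^{\sh}_{v\sh w}=G^{\sh}_vG^{\sh}_w=G_vG_w=G_{v*w}=G^{\sh}_{v*w}.\qedhere\]
\end{proof}

\end{document}
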